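\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Oc}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\fb}{\rho^{\rm fb}}
\newcommand{\nf}{\rho^{\rm nf}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Value of Memory and Feedback in Dynamic Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity factor of Xu and Zhong measures how much of the capacity region of a queueing network survives when an encoder reports on the queues to a receiver over a noisy channel, and both have finite memory. They asked whether the encoder needs any memory, and what happens when it cannot see the receiver's memory.

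We show that the first answer depends on a timing convention. If the receiver stores each message at once, a memoryless encoder is optimal. If it stores each message one slot late, as in the original formulation, there is a counterexample. Under the first convention we also show that feedback can be dropped at no cost in capacity: an encoder with two more memory states than the channel has inputs is enough, and this is optimal up to two bits in the worst case. Finally, under both conventions, the capacity lost with $v$ bits of receiver memory is of exact order $\gamma^{-2^v/J}$, where $\gamma$ is the largest cross-ratio of the channel matrix and $J$ is the number of maximal extreme schedules.

\emph{Keywords}: scheduling, max-weight algorithm, stochastic processing network, finite memory, feedback.
\end{abstract}

\section{Introduction}

A scheduler that cannot see its queues must act on messages, and on what it remembers of them. Xu and Zhong \cite{XZ} formalized this situation as Stochastic Processing under Imperfect Information. An \emph{encoder} watches the queues and sends one symbol per slot through a noisy channel, and a \emph{receiver} chooses the schedule. Neither knows the arrival rates. The \emph{capacity factor} is the largest fraction of the full capacity region that a single pair of policies can stabilize. Three features of the architecture concern us.

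\smallskip\noindent{\bf I. Memory.} The encoder has $k$ bits of memory and the receiver has $v$ bits.

\smallskip\noindent{\bf II. Feedback.} The encoder may or may not be able to read the receiver's memory.

\smallskip\noindent{\bf III. Timing.} A message may affect the receiver's memory in the slot in which it arrives (\emph{prompt} timing) or in the next slot (\emph{lagged} timing). The equations of \cite{XZ} use lagged timing, with a footnote presenting the lag as a removable notational convenience.

\smallskip
The main theorem of \cite{XZ} assumes feedback and an informative channel. It says that $k$ is irrelevant if $v=0$, and irrelevant for every $v$ once $k\ge\log_2|\mathcal F|+\log_2|\X|$. Here $\X$ is the input alphabet and $\mathcal F$ is the set of maximal schedules. It also says that the capacity factor tends to one as $v\to\infty$, and stays below one at finite $v$ if the channel matrix is positive. The authors single out as a major open problem whether $k=0$ is always enough. They also ask what happens without feedback, where they expect their threshold statement to fail.

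\subsection{Preview of Main Results}

Table \ref{tab} summarizes our results. Under prompt timing, neither encoder memory nor feedback is needed for its own sake. Their only role is to let the encoder follow the receiver's state, and either one can do this. Under lagged timing, one bit of encoder memory can strictly increase capacity even with feedback, so the open problem as literally posed has a negative answer. None of these distinctions affects the order of the loss, which is doubly exponential in $v$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & Xu and Zhong \cite{XZ} & This paper\\ \hline
Is $k=0$ optimal with feedback? & open for $1\le v<\infty$ & prompt: yes; lagged: not always\\ \hline
Finite $v$, no feedback & open & prompt: no loss if $2^k\ge|\X|+2$\\ \hline
Loss at finite $v$, positive channel & nonzero & $\Theta(\gamma^{-2^v/J})$\\ \hline
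Finite $v$, channel with a zero & not treated in general & no loss once $2^v\ge J$\\ \hline
$v=\infty$, no feedback & no loss if $2^k\ge N$ & no loss for $k=0$\\ \hline
\end{tabular}
\caption{Summary of Theorems \ref{thm:main} and \ref{thm:need}. Here $N$ is the number of queues.}\label{tab}
\end{table}

\subsection{Organization}
Sections \ref{sec:model} and \ref{sec:main} give the model and the results. Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:over} outlines the proofs. These occupy Sections \ref{sec:pre}--\ref{sec:need}, with three longer arguments deferred to the Appendix.

\subsection{Notation}
Inequalities between vectors are coordinatewise. For a set $\mathcal S$, we write $x\le\mathcal S$ or $x<\mathcal S$ if the inequality holds for some element of $\mathcal S$. The unit vectors are $e_i$, and $|\cdot|$ is the Euclidean norm. The \emph{direction} of a nonzero $Q\ge0$ is $Q/\|Q\|_1$.

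\section{The Model}\label{sec:model}

\noindent{\bf Network.} The lengths of $N$ queues evolve as
\[
Q(t)=(Q(t-1)-D(t))^++A(t),\qquad D(t)\in\Pi .
\]
As in \cite{XZ}, the schedule set $\Pi\subset\mathbb Z_+^N$ is finite, is closed under decreasing coordinates, contains every $e_i$, and has at least two maximal elements. Let $b_i=\max_{d\in\Pi}d_i$. The arrivals $A_i(t)$ are independent $\mathrm{Binomial}(b_i,\lambda_i/b_i)$ variables. For $\Pi\subset\{0,1\}^N$ these are the Bernoulli arrivals of \cite{XZ}. For larger schedules some extension is needed, since Bernoulli arrivals cannot realize all rates in the capacity region
\[
\Lambda=\{\lambda\ge0:\lambda<\conv\Pi\}.
\]
Let $d^1,\dots,d^J$ be the vertices of $\conv\Pi$ that are maximal in $\conv\Pi$.

\smallskip\noindent{\bf Channel.} An input $X(t)\in\X$ produces a message $Y(t)\in\Y$ through a memoryless channel with matrix $C$. We discard messages that never occur. Put $\gamma=\infty$ if $C$ has a zero entry, and otherwise
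\[
\gamma=\max_{x,x',y,y'}\frac{C_{xy}C_{x'y'}}{C_{xy'}C_{x'y}} .
\]
The channel is \emph{informative} if two rows of $C$ differ, that is, if $\gamma>1$.

\smallskip\noindent{\bf Encoder.} The encoder's memory $M_e$ takes $2^k$ values. The pair $(X(t),M_e(t))$ is a time-invariant randomized function of $(Q(t-1),A(t-1),M_e(t-1))$. With feedback, it may also depend on $M_r(t-1)$.

\smallskip\noindent{\bf Receiver.} The receiver's memory $M_r$ takes $2^v$ values, called \emph{states}. With independent uniform variables $U(t)$, a receiver $\psi=(\psi_a,\psi_m)$ acts by
\[
D(t)=\psi_a(Y(t),M_r(t-1),U(t)),\qquad
M_r(t)=\begin{cases}\psi_m(Y(t),M_r(t-1),U(t))&\text{(prompt)},\\ \psi_m(Y(t-1),M_r(t-1),U(t))&\text{(lagged)}.\end{cases}
\]

\subsection{Capacity Factor}
The system is \emph{stable} if, from every initial state, the Markov chain $(Q,A,M_e,M_r,Y)$ almost surely enters a positive recurrent class. The capacity factor of a policy pair is the supremum of the $\rho\le1$ such that it is stable for every $\lambda\in\rho\Lambda$. Its supremum over all policy pairs is $\fb_{k,v}$ with feedback and $\nf_{k,v}$ without. Infinite indices denote limits. Thus $\fb_{k,v}$ under lagged timing is the quantity $\rho^*_{k,v}$ of \cite{XZ}.

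Irreducibility is imposed in \cite{XZ}. Our upper bounds do not need it. In our constructions, unused memory values are sent to a fixed used one, and a fixed state with empty queues is reachable from everywhere, so the recurrent class is unique.

\subsection{A Finite-Dimensional Benchmark}
For a receiver $\psi$, state $m$ and input $x$, draw $Y$ from row $x$ of $C$ and put
\[
r(m,x)=\E\,\psi_a(Y,m,U),\qquad P_x(m,m')=\Pb(\psi_m(Y,m,U)=m').
\]
Call $\psi$ \emph{connected} if $\sum_xP_x$ is irreducible. Let $\Oc(\psi)$ be the polytope of probability vectors $\nu$ on pairs $(m,x)$ that satisfy
\begin{equation}\label{eq:bal}
\sum_x\nu(m',x)=\sum_{m,x}\nu(m,x)P_x(m,m')\quad\text{for all }m'.
\end{equation}
Write $\nu r=\sum_{m,x}\nu(m,x)r(m,x)$, and define
\begin{align*}
\rho(\psi)&=\max\{\rho:\ \rho d^j\le\{\nu r:\nu\in\Oc(\psi)\}\text{ for all }j\},\\
\bar\rho_v&=\sup\{\rho(\psi):\ \psi\text{ connected, with at most }2^v\text{ states}\}.
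\end{align*}
This program is in the spirit of Appendix C of \cite{XZ}. It involves neither $k$ nor the queues.

\section{Main Results}\label{sec:main}

\begin{theorem}[Characterization of the Capacity Factor]\label{thm:main}
Fix $\Pi$ and an informative channel.
\begin{enumerate}
\item \emph{Feedback.} Under prompt timing, $\fb_{k,v}=\bar\rho_v$ for all $k\ge0$ and all finite $v$. Under lagged timing, $\fb_{k,v}\ge\bar\rho_v$.
\item \emph{No feedback.} Let $v$ be finite and $2^k\ge\min\{|\X|,2^v\}+2$. Under prompt timing, $\nf_{k,v}=\bar\rho_v$. Under lagged timing, $\nf_{k,v}\ge\bar\rho_v$.
\item \emph{Finite receiver memory.} Under either timing, let $\rho$ be $\fb_{k,v}$ with $k\ge0$, or $\nf_{k,v}$ with $k\ge2$. Let $n=\lfloor2^v/J\rfloor$. If $\gamma<\infty$, then
\[
\frac{c_\Pi}{J}\,\gamma^{-n-2}\ \le\ 1-\rho\ \le\ (J-1)\,\gamma^{-n+1/2},
\]
where $c_\Pi\in(0,1]$ depends only on $\Pi$. If $\gamma=\infty$, then $\rho=1$ whenever $2^v\ge J$.
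\item \emph{Infinite receiver memory.} Under either timing, $\nf_{0,\infty}=1$.
\end{enumerate}
\end{theorem}

Since $|\mathcal F|,|\X|\ge2$, the threshold in Item 2 is never larger than the one obtained in \cite{XZ} with feedback, and it does not depend on $\Pi$. By Item 3, a loss of $\varepsilon$ over a positive channel takes $\log_2\log(1/\varepsilon)+O(1)$ receiver bits, where the construction in \cite{XZ} uses polynomially many in $1/\varepsilon$. For example, take one server, two queues and a binary symmetric channel with crossover probability $0.1$. Three receiver bits give a loss of at most $9^{-7}$.

The hypotheses in Items 1 and 2 cannot be dropped.

\begin{theorem}[When Encoder Memory Is Needed]\label{thm:need}\
\begin{enumerate}
\item Under prompt timing, let $v\ge2$ and take the noiseless channel with $2^v$ symbols. There is a schedule set for which $\nf_{k,v}<\bar\rho_v$ for all $k\le v-2$.
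\item Under lagged timing, take the noiseless binary channel. There is a schedule set $\Pi\subset\{0,1\}^N$ for which $\fb_{0,1}<\fb_{1,1}$.
\end{enumerate}
\end{theorem}

Thus, when $|\X|$ is a power of two, the worst-case number of encoder bits that replaces feedback under prompt timing is within one of $\log_2|\X|$.

\section{Related Literature}\label{sec:lit}

The closest work is \cite{XZ}; see \cite{WX} for a survey of the area. We take from \cite{XZ} the model and the idea that the encoder should run a version of the Max-Weight policy \cite{TE}. Our proofs do not rely on its theorems.

With prompt timing and feedback, a fixed receiver is a server whose state is a controlled Markov chain. For such systems, \c{C}elik, Le and Modiano \cite{CLM} and Bhambay, Vasantam and Walton \cite{BVW} describe capacity through state--action frequencies, and attain it by solving a queue-weighted Markov decision problem. Item 1 of Theorem \ref{thm:main} uses that idea, in a form that stores neither a frame counter nor past weights.

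Item 3 builds on Hellman and Cover \cite{HC}, who found the optimal error of a finite-state test between two hypotheses. The cut argument for likelihood ratios and the counter with sticky ends are theirs. Managoli and Prabhakaran \cite{MP} recently extended that theory to two hypotheses with adversarially chosen sampling laws. Our problem has $J$ targets and a cooperative sender, and its exponent comes from dividing the states among the targets. For multiple hypotheses without a sender, see \cite{Y} and the survey \cite{BOS}.

Cover \cite{Co} and Koplowitz \cite{Ko} showed that a few states suffice for arbitrarily accurate testing if an external clock is available, by waiting for rare runs. Item 2 adapts this idea. Our encoder has no clock, so it uses a long queue as one, although that queue moves at an unknown speed.

\section{Overview of Proof Techniques}\label{sec:over}

\emph{Items 1 and 2 of Theorem \ref{thm:main}.} For each direction of $Q$ and each receiver state there is a nearly optimal input, and it is enough to send that input most of the time. Slowing the receiver's memory updates does not change $\Oc(\psi)$. So an encoder without feedback has as much time as it needs to identify the state from the service that a long queue receives.

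\emph{Items 3 and 4.} One state can multiply a likelihood ratio by at most $\gamma$, and some target is allotted at most $2^v/J$ states. A star with $J$ arms matches this bound. Item 4 follows from a listen-then-serve receiver.

\emph{Theorem \ref{thm:need}.} We build schedule sets that force any near-optimal receiver to resemble a prescribed one. We then show that an encoder with too little memory cannot drive that receiver.

\section{Preliminaries}\label{sec:pre}

\subsection{Stationary Service Rates}

Every point of $\conv\Pi$ is dominated by a maximal point, and a maximal point is a mixture of maximal vertices. Hence $J\ge2$, and for every direction $w$,
\[
\sigma(w):=\max_{d\in\Pi}\ip wd=\max_j\ip w{d^j}\ge1/N .
\]
Note also that $sd\in\Lambda$ for $d\in\Pi$ and $0\le s<1$.

\begin{lemma}\label{lem:geom}
There is $c_\Pi\in(0,1]$ such that every random schedule $D$ with $\E D\ge\rho d^j$ satisfies $\Pb(D\ne d^j)\le(1-\rho)/c_\Pi$.
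\end{lemma}
\begin{proof}
Let $d^j$ be the unique maximizer of $\ip u\cdot$ on $\Pi$. Then $d^j_i=0$ whenever $u_i<0$. Given $d\in\Pi$, set these coordinates to zero to obtain $d'\in\Pi$. We have $\ip{u^+}d=\ip u{d'}\le\ip{u^+}{d^j}$. Equality forces $d\ge d'=d^j$, and so $d=d^j$. Hence $\ip{u^+}d\le(1-c_\Pi)\ip{u^+}{d^j}$ for all $d\ne d^j$, for some $c_\Pi\in(0,1]$ that works for every $j$. Take expectations.
\end{proof}

Given a receiver, fix a closed communicating class of $\sum_xP_x$, and let $\psi'$ be the connected receiver obtained by restriction to it. If $\lambda$ is stabilized, start in this class with empty queues and take the stationary law of a recurrent class that is reached. We call the resulting process a \emph{stationary regime}.

\begin{lemma}\label{lem:stat}
In a stationary regime, the mean departure vector is $\lambda$, so $\E D(t)\ge\lambda$. The law of $(M_r(t-1),X(t))$ under prompt timing, and of $(M_r(t),X(t))$ under lagged timing, belongs to $\Oc(\psi')$. Under prompt timing, $\nf_{k,v}\le\fb_{k,v}\le\bar\rho_v$.
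\end{lemma}
\begin{proof}
The ratio $(Q(T)-Q(0))/T$ is bounded and tends to zero in probability, so the stationary increments have mean zero. Given either pair, $Y(t)$ has the channel law and the next state is drawn from $P_{X(t)}$. Stationarity then gives \eqref{eq:bal}. Under prompt timing, $\E D(t)=\nu r$ for this law $\nu$. Taking $\lambda=\rho d^j$, with $\rho$ below the capacity factor, gives $\rho\le\rho(\psi')$.
\end{proof}

\subsection{A Drift Criterion}

We use Foster's criterion \cite{MT} in the following form. Suppose a nonnegative function on a countable chain has finite one-step expectations, and drift at most $-1$ outside a finite set. Then the chain almost surely enters a positive recurrent class.

\begin{lemma}\label{lem:drift}
Suppose there are $T$ and $\delta>0$ such that, from every initial state with $\|Q(0)\|_1$ large enough,
\[
\frac1T\,\E\sum_{t=1}^T\ip w{D(t)}\ge\ip w\lambda+\delta,\qquad w=\frac{Q(0)}{\|Q(0)\|_1}.
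\]
Then the system is stable.
\end{lemma}
\begin{proof}
We have $|Q(t)|^2-|Q(t-1)|^2\le2\ip{Q(t-1)}{A(t)-D(t)}+O(1)$, and increments are bounded. So the $T$-step drift of $|Q|^2$ is at most $-2\delta T\|Q(0)\|_1+O(T^2)$. Apply Foster's criterion to the chain sampled every $T$ slots.
\end{proof}

\subsection{Smoothing of a Long Queue}

\begin{lemma}\label{lem:smooth}
Suppose that $(A(t),D(t))$ are i.i.d.\ for $n$ slots, and take each of the values $(0,0)$ and $(0,e_i)$ with probability at least $c>0$. Suppose that queue $i$ is not truncated at zero in these slots. As $n\to\infty$, at a rate depending only on $c$:
\begin{enumerate}
\item the total variation distance between the laws of $Q(n)$ and $Q(n)-e_i$ tends to zero;
\item $\Pb(Q(n)\in\mathcal S)\to0$ for sets $\mathcal S$ with a bounded number of points on each line parallel to $e_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Generate each slot as follows. With probability $2c$ it is special, and a fair coin chooses between the two values above. Otherwise it has the remaining law. Condition on everything except these fair coins. The other queues are then determined, and $Q_i(n)$ is a constant minus a $\mathrm{Binomial}(n',1/2)$ variable, where $n'$ counts the special slots. The largest atom of this variable, and its distance from its unit shift, are $O((1+n')^{-1/2})$.
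\end{proof}

\section{Memoryless Encoder with Feedback}\label{sec:fb}

Let $\psi^\theta$ be the receiver that allocates as $\psi$ does, but updates its memory only when an independent coin of bias $\theta$ succeeds. The next lemma reduces stability to a tracking problem.

\begin{lemma}\label{lem:track}
Let $\psi$ be connected and $\rho<\rho(\psi)$. There are a map $x^*(Q,m)\in\X$ and a constant $\eta>0$ with the following property. Use $\psi^\theta$, where $0<\theta\le1$ under prompt timing and $0<\theta\le\eta$ under lagged timing. Call slot $t$ \emph{correct} if
\[
X(t)=x^*(Q(s),M_r(t-1))\quad\text{for some }0\le s<t .
\]
Let $\lambda\in\rho\Lambda$. Suppose there is $T_0$ such that each slot $t\ge T_0$ is correct with probability at least $1-\eta$, from every initial state with $\|Q(0)\|_1$ large enough in terms of $t$. Then the system is stable.
\end{lemma}
\begin{proof}
Put $g(w)=\max_{\nu\in\Oc(\psi)}\ip w{\nu r}$ and $\delta=(\rho(\psi)-\rho)/(5N)$. Then
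\[
g(w)\ge\rho(\psi)\sigma(w)\ge\ip w\lambda+5\delta .
\]
Let $V_w$ be the optimal $\alpha$-discounted value for rewards $\ip w{r(m,x)}$ and transitions $P_x$. It is nonnegative and Lipschitz in $w$, and it satisfies Bellman's equation \cite{Pu}
\[
V_w(m)=\max_x\{\ip w{r(m,x)}+\alpha P_xV_w(m)\}.
\]
Averaging the corresponding inequalities against $\nu\in\Oc(\psi)$ gives $(1-\alpha)\max V_w\ge g(w)$. Uniformly random inputs reach any state from any other in mean time at most some $t_0$. Hence $\min V_w\ge(1-(1-\alpha)t_0)\max V_w$. Fix $\alpha$ so that $(1-\alpha)\min V_w\ge g(w)-\delta$ for all directions $w$. With $h_w=\alpha V_w$, define
\[
F_w(m,x)=\ip w{r(m,x)}+P_xh_w(m)-h_w(m).
\]
Then $\max_xF_w(m,x)=(1-\alpha)V_w(m)\ge\ip w\lambda+4\delta$. Let $x^*(Q,m)$ maximize $F_w(m,\cdot)$ at the direction of $Q$, with an arbitrary choice at $Q=0$. Let $H$ bound all $|F_w|$ and $|h_w|$, and put $\eta=\delta/(6H)$.

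Now let $w$ be the direction of $Q(0)$. Under prompt timing,
\[
\E[h_w(M_r(t))-h_w(M_r(t-1))]=\theta\,\E[(P_{X(t)}h_w-h_w)(M_r(t-1))].
\]
Under lagged timing the same identity holds with each memory index increased by one. In that case, replacing $M_r(t)$ by $M_r(t-1)$ in the right-hand expectation changes it by at most $4H\theta\le4H\eta$. Summing over $t$ gives, in both cases,
\[
\frac1T\E\sum_{t=1}^T\ip w{D(t)}\ge\frac1T\E\sum_{t=1}^TF_w(M_r(t-1),X(t))-\frac{2H}{\theta T}-4H\eta .
\]
For fixed $T$ and large $\|Q(0)\|_1$, the directions of $Q(0),\dots,Q(T)$ are uniformly close to $w$. By continuity, every correct slot then has $F_w\ge\ip w\lambda+3\delta$. So the right side is at least
\[
\ip w\lambda+3\delta-6H\eta-2H(T_0+1/\theta)/T .
\]
Choose $T$ large and apply Lemma \ref{lem:drift}.
\end{proof}

\begin{proof}[Proof of Item 1 of Theorem \ref{thm:main}]
Let the encoder send $x^*(Q(t-1),M_r(t-1))$ with probability $1-\eta$, and a uniform input otherwise. It is memoryless, and Lemma \ref{lem:track} applies. Hence $\fb_{0,v}\ge\bar\rho_v$ under either timing. Lemma \ref{lem:stat} gives the reverse inequality under prompt timing.
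\end{proof}

\section{Removing Feedback}\label{sec:nf}

Fix a connected $\psi$ and $\rho<\rho(\psi)$. We construct an encoder that learns the receiver's state from the queues.

\subsection{A Signature for Each State}

Let $p_i(m)$ and $p_i'(m)$ be the probabilities that $D_i=b_i$ and $D_i=0$, in state $m$ under a uniform input. We perturb the allocations slightly, keeping $\rho<\rho(\psi)$. First mix in a uniform schedule, so that every schedule has positive probability. Then mix in the zero schedule, with a weight that depends on $m$. The ratio $p_i'(m)/p_i(m)$ is strictly increasing in that weight. So we may assume that, for each $i$, these ratios are distinct across states.

For $\lambda\in\rho\Lambda$, the probability $s=\Pb(A(t)=0)$ lies in $[s_0,1]$, where $s_0=\prod_i(1-\rho)^{b_i}$. Writing $p=p_i(m)$ and $p'=p_i'(m)$, define
\[
u_1=\frac{sp/2}{1-sp'/2},\qquad u_2=\frac{sp}{1-sp'},\qquad f_i(m,s)=(\log u_1,\log u_2).
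\]
The identity
\begin{equation}\label{eq:sig}
\frac1{u_1}-\frac2{u_2}=\frac{p'}p
\end{equation}
eliminates the unknown $s$. It shows that, for each $i$, the compact sets $\Gamma_i(m)=\{f_i(m,s):s_0\le s\le1\}$ are disjoint.

Let $\delta>0$ be a lower bound on their mutual distances. Choose integers $B$ and $l\ge4/\delta$ such that all these sets lie in $[1-B,0]^2$, and let $\mathcal G=l^{-1}\mathbb Z^2\cap[1-B,0]^2$. For $g\in\mathcal G$, let $\hat m_i(g)$ be a state whose set $\Gamma_i(m)$ is nearest to $g$.

\subsection{The Encoding Policy}

Let $L$ be a multiple of $l$, and for $g\in\mathcal G$ put $(a_1,a_2)=L(g_1+B,g_2+B)$. For queue $i$, the \emph{track} $g$ is the list of \emph{sites}
\[
z_g,\ z_g-b_i,\ \dots,\ z_g-(a_1+a_2)b_i .
\]
The first $a_1$ sites have survival probability $1/2$, the next $a_2$ have survival probability $1$, and the last is the \emph{finish}. Choose $W$ and the starting points $z_g$ so that, for each $i$, the tracks span disjoint intervals of $\{0,\dots,W-1\}$.

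The \emph{selected queue} is the smallest $i$ that maximizes $\lfloor Q_i/W\rfloor$, and its \emph{position} is $Q_i\bmod W$. The encoder has the $|\X|+2$ memory values {\sf idle}, {\sf test} and ${\sf hold}(x)$. In slot $t$ it acts on $Q=Q(t-1)$ as follows.
\begin{enumerate}
\item In {\sf idle}, it \emph{wakes up} with probability $\zeta$. If it wakes up at position $z_g$, it moves to {\sf test} with probability $\frac12e^{-L|g|^2/2}$. The factor $\frac12$ is the survival probability of the first site.
\item In {\sf test}, it returns to {\sf idle} if $A(t-1)\ne0$ or the position is not a site. At the finish of track $g$, it \emph{declares} $\hat m=\hat m_i(g)$ and moves to ${\sf hold}(x^*(Q,\hat m))$. At any other site, it stays in {\sf test} with the survival probability, and otherwise returns to {\sf idle}.
\item In ${\sf hold}(x)$, it sends $x$ and keeps its memory. In the other two cases it sends a uniform input.
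\end{enumerate}
At the end of every slot, an independent coin of bias $\xi$ \emph{resets} the memory to {\sf idle}.

\begin{lemma}\label{lem:search}
For every $\eta>0$ there are $L,\zeta,T_1$ such that the following holds for all $\lambda\in\rho\Lambda$. Suppose the encoder starts in {\sf idle}, there are no resets, the receiver stays in state $m$, and $\|Q(0)\|_1$ is large enough. Then, with probability at least $1-\eta$, the encoder declares $m$ within $T_1$ slots.
\end{lemma}

The proof is in Appendix \ref{app:search}.

\begin{proof}[Proof of Item 2 of Theorem \ref{thm:main}]
Take $x^*$ and $\eta$ from Lemma \ref{lem:track}, and apply Lemma \ref{lem:search} with $\eta/4$. Choose $\xi$, $T_2$ and $\theta$, in this order, so that each of $\xi T_1$, $(1-\xi)^{T_2}$ and $\theta(T_2+1)$ is at most $\eta/4$. Use the receiver $\psi^\theta$.

Let $t>T_2$. With probability at least $1-3\eta/4$, the last reset before slot $t$ occurs in $[t-T_2,t-T_1)$, and no update coin of the receiver succeeds in $[t-T_2,t]$. These events depend only on independent coins. Given the coins, Lemma \ref{lem:search} applies from that reset onward. So slot $t$ is correct with probability at least $1-\eta$ when $\|Q(0)\|_1$ is large, and Lemma \ref{lem:track} gives stability.

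Alternatively, the encoder can hold $\hat m$ and send $x^*(Q(t-1),\hat m)$, which takes $2^v+2$ memory values. Lemma \ref{lem:stat} gives the reverse inequality under prompt timing.
\end{proof}

\section{The Value of Receiver Memory}\label{sec:rate}

\subsection{Finite Memory: Lower Bound on the Loss}

Let $\gamma<\infty$. Take any policy pair, under either timing, and any $\rho$ below its capacity factor. Let $\Pb_j$ be a stationary regime for $\lambda=\rho d^j$, and let $\nu_j\in\Oc(\psi')$ be given by Lemma \ref{lem:stat}. Define
\[
\omega_j(m,y)=\sum_x\nu_j(m,x)C_{xy},\qquad\bar\omega_j=\sum_{i\ne j}\omega_i,\qquad R_j=\omega_j/\bar\omega_j .
\]
All these numbers are positive, because $C$ is positive and $\psi'$ is connected. Let $I_j(m)=[\min_yR_j(m,y),\max_yR_j(m,y)]$. We make three observations.

First, the endpoints of $I_j(m)$ have ratio at most $\gamma$. Indeed, $\omega_j(m,\cdot)$ and $\bar\omega_j(m,\cdot)$ are nonnegative combinations of rows of $C$. Expanding them gives
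\[
\omega_j(m,y)\,\bar\omega_j(m,y')\le\gamma\,\omega_j(m,y')\,\bar\omega_j(m,y).
\]

Second, $\bigcup_mI_j(m)$ is an interval. Otherwise some number $a$ lies strictly between two nonempty sets of these intervals. Let $B$ be the set of states whose intervals lie above $a$. By \eqref{eq:bal}, the probability flow out of $B$ equals the flow into $B$. Call this flow $\Phi$ for $\omega_j$ and $\bar\Phi$ for $\bar\omega_j$; both are positive. The outward flows give $\Phi>a\bar\Phi$, and the inward flows give $\Phi<a\bar\Phi$, a contradiction.

Third, the sets $B_j=\{m:\min I_j(m)>1\}$ are disjoint, since $R_j(m,y)>1$ for at most one $j$. Fix $j$ with $|B_j|\le n$.

Comparing total masses gives $\min R_j\le1$. The intervals of states outside $B_j$ lie in $(0,\gamma]$. So $(\gamma,\max R_j]$ is covered by at most $n$ intervals of ratio at most $\gamma$, and $\max R_j\le\gamma^{n+1}$. Summing over $y$ gives
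\[
\Pb_j(M_r=m)\le\gamma^{n+1}\sum_{i\ne j}\Pb_i(M_r=m).
\]
We also have $C_{xy}\le\gamma C_{x'y}$, by choosing $y'$ with $C_{x'y'}\ge C_{xy'}$ in the definition of $\gamma$. Given $M_r(t-1)=m$, the input therefore changes the probability of any schedule by a factor of at most $\gamma$. With $\varepsilon=(1-\rho)/c_\Pi$, Lemma \ref{lem:geom} yields
\[
1-\varepsilon\le\Pb_j(D=d^j)\le\gamma^{n+2}\sum_{i\ne j}\Pb_i(D=d^j)\le(J-1)\gamma^{n+2}\varepsilon .
\]
Hence $\varepsilon\ge\gamma^{-n-2}/J$, which is the lower bound in Item 3.

\subsection{Finite Memory: The Star Receiver}

The upper bound is trivial for $n=0$, so let $n\ge1$. For $\gamma<\infty$, choose inputs $x_\pm$ and messages $y_\pm$ with
\[
\gamma=\frac{C_{x_+y_+}}{C_{x_-y_+}}\cdot\frac{C_{x_-y_-}}{C_{x_+y_-}} .
\]
Exchanging the signs if necessary, we may assume that the second factor is at least $\sqrt\gamma$.

The receiver has states $(i,l)$ for $1\le i\le J$ and $1\le l\le n$, and uses $d^i$ on arm $i$. On $y_+$ it moves to $(i,l+1)$ if $l<n$. On $y_-$ it moves to $(i,l-1)$ if $l>1$, and to the first state of a uniformly chosen arm if $l=1$. Moves out of the tips $(i,n)$ are carried out only with probability $\delta$. This receiver is connected.

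To serve target $j$, send $x_+$ on arm $j$ and $x_-$ on the other arms. By detailed balance, the stationary mass of $(i,l)$ is proportional to $C_{xy_+}^{l-1}C_{xy_-}^{-l}$, where $x$ is the input on arm $i$, with an extra factor $1/\delta$ at the tips. As $\delta\to0$ the tips carry all the mass, and tip $j$ outweighs each other tip by a factor of at least $\gamma^{n-1/2}$. Thus
\[
1-\bar\rho_v\le(J-1)\gamma^{-n+1/2}.
\]

For $\gamma=\infty$, choose $C_{x_+y_-}=0<C_{x_-y_-}$ and use arms of length one. Arm $j$ then absorbs, so $\bar\rho_v=1$ once $2^v\ge J$.

Only two inputs are used. Applying Items 1 and 2 to the channel restricted to $\{x_+,x_-\}$ completes the proof of Item 3. \qed

\subsection{Infinite Memory}

We prove Item 4. Fix $\rho<1$ and a small $\eta>0$. For $Q\ne0$, round each $KQ_l/\|Q\|_1$ to the nearest integer to get a vector $\hat Q$. Let $j(Q)$ be the smallest maximizer of $\ip{\hat Q}{d^j}$, and put $j(0)=1$. For large $K$, we have $\ip w{d^{j(Q)}}\ge\sigma(w)-\eta$ at the direction $w$ of $Q$. Fix two inputs $x_\pm$ with different rows. The encoder sends $x_+$ with probability $j(Q(t-1))/J$, and $x_-$ otherwise.

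The receiver alternates between two phases. It listens for $n$ slots and estimates $j$ from the message frequencies. It then uses the estimated $d^j$ for $B$ slots, replacing it in each slot by a uniform schedule with probability $\eta$. Choose $n$ so that the estimate is right with probability at least $1-\eta$ when the encoder uses a fixed $j$ throughout.

The index $j(Q)$ is determined by the signs of the finitely many linear forms
\[
KQ_l-(a+\tfrac12)\sum_iQ_i,\qquad1\le l\le N,\quad a=0,\dots,K-1 .
\]
Every coefficient of these forms is nonzero. Over a fixed horizon, an initially longest queue cannot empty if $\|Q(0)\|_1$ is large. Apply part 2 of Lemma \ref{lem:smooth} to this queue during a serving phase. For large $B$, with probability at least $1-\eta$, all the forms end the phase too far from zero to change sign in the next listening phase.

Take also $B\ge n/\eta$. Over a horizon of many cycles, the average of $\E\ip w{D(t)}$ is then at least $\sigma(w)-O(\eta)$, where $w$ is the direction of $Q(0)$. Since $\ip w\lambda\le\sigma(w)-(1-\rho)/N$, Lemma \ref{lem:drift} applies for small $\eta$. A lag only shifts the listening window by one slot. \qed

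\section{When Encoder Memory Is Needed}\label{sec:need}

\subsection{Schedule Sets That Prescribe a Receiver}

Fix a finite set of \emph{modes} and a finite family of \emph{tasks}, of two kinds. A \emph{vector task} is a rational probability vector $\tau$ on the modes, and a vector $\mu$ \emph{meets} it if $\mu\ge\tau$. A \emph{set task} is a set $B$ of modes together with a rational $\beta\in(0,1]$, and $\mu$ meets it if $\mu(B)\ge\beta$. We assume that every mode is in the support of some vector task. Let $L\ge2$ be a common denominator of all these numbers.

The $n$th network contains $n$ copies of each task.
\begin{itemize}
\item A copy of a vector task $\tau$ has a \emph{group} of $L\tau(a)$ queues for each mode $a$. Its \emph{private} schedule serves one job from each of its queues.
\item A copy of a set task $(B,\beta)$ is a single queue. Its private schedule serves $L\beta$ jobs from that queue.
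\item A \emph{schedule of mode $a$} acts on all copies at once. It serves one job from one queue of each nonempty group of mode $a$, and one job from each set-task queue with $a\in B$.
\end{itemize}
Let $\Pi_n$ consist of all nonnegative integer vectors dominated by one of these schedules. For $n\ge2$ it satisfies the assumptions of Section \ref{sec:model}. Give each element of $\Pi_n$ a \emph{type}, either a mode or a copy, by fixing one of the listed schedules that dominates it. Channels in this section are noiseless, and a \emph{pair} is a receiver state together with an input.

\begin{lemma}\label{lem:gadget}\
\begin{enumerate}
\item Let a connected receiver $\psi$ use a fixed mode at each pair, choosing uniformly within groups. Suppose each task is met by the law of the mode under some $\nu\in\Oc(\psi)$. Then $\rho(\psi)\ge1/L$ for every $\Pi_n$.
\item Suppose that for all large $n$, some policy pair with $v$ receiver bits has capacity factor above $1/L-1/n$ for $\Pi_n$. Let $H_n$ be the matrix of probabilities of the mode types at each pair. For each task $\tau$ there is a stationary regime in which only one copy of $\tau$ has arrivals, at rate $1/L-2/n$ times its private schedule, and the type of that copy has probability $O(1/n)$. Let $\nu_n^\tau$ be the law of $(M_r(t-1),X(t))$ in this regime. Along a subsequence, $H_n\to H$ and $\nu^\tau_n\to\nu^\tau$, and $\nu^\tau H$ meets $\tau$.
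\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, meeting a task provides $1/L$ times each of its private schedules. For a schedule of mode $a$, meet the vector task with the largest $\tau(a)$. Every queue that mode $a$ can serve then receives rate at least $1/L$.

For part 2, the probabilities of all types sum to one at each pair, and the number of pairs is fixed. So some copy of $\tau$ has a type of probability $O(1/n)$ at every pair. Load that copy, and sum the inequality $\E D\ge\lambda$ over each of its groups, or apply it to its single queue. Then pass to a convergent subsequence.
\end{proof}

For a vector task, $\nu^\tau H$ has mass at most one, so $\nu^\tau H=\tau$. Each row of $H$ with positive weight under $\nu^\tau$ is therefore a probability vector supported within the support of $\tau$.

\subsection{Without Feedback}\label{sec:ex1}

Let $S=2^v\ge4$ and $p=S/2$. The modes are the $S^2$ edges of the complete directed graph on $S$ vertices, including loops. The vector tasks are the uniform laws on simple directed cycles, including loops. The set tasks are the pairs $(B,p/(p+1))$, where $B$ is the edge set of a simple directed path with $p$ edges.

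Consider the receiver that, in state $m$ and on message $y$, uses mode $(m,y)$ and moves to state $y$. Its polytope $\Oc(\psi)$ consists of all nonnegative circulations of mass one, so it meets every task. By Lemma \ref{lem:gadget}, $\bar\rho_v\ge1/L$ for every $\Pi_n$. Part 1 of Theorem \ref{thm:need} now follows from the next lemma, proved in Appendix \ref{app:ex1}.

\begin{lemma}\label{lem:ex1}
Under prompt timing, if $2^k<p$, then $\nf_{k,v}<1/L$ for some $\Pi_n$.
\end{lemma}

\subsection{With Lagged Timing}\label{sec:ex2}

Take the modes $a_0,a_1,b_0,b_1$, the denominator $L=60$, and the five vector tasks
\[
\tau_1=a_0,\quad\tau_2=b_0,\quad\tau_3=\frac{2a_1+b_1}3,\quad\tau_4=\frac{3a_1+b_0}4,\quad\tau_5=\frac{2a_0+a_1+2b_1}5 .
\]
There are no set tasks, so $\Pi_n\subset\{0,1\}^N$ and arrivals are Bernoulli.

The receiver has states $a$ and $b$. On message $y$ it uses mode $a_y$ or $b_y$, according to its state. When message $0$ takes effect, the state is unchanged. When message $1$ takes effect, $b$ changes to $a$, and $a$ changes to $b$ with probability $1/2$.

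Write $m_t=M_r(t-1)$, $y_t=Y(t)$ and $z_t=(m_t,y_{t-1})$. Viewed through $z_t$, this is a connected prompt receiver with four states. An encoder with feedback that stores its last input knows $z_t$. The following rules, with the stated stationary laws of $z_t$, meet the five tasks.
\begin{center}\small
\begin{tabular}{|c|l|l|}
\hline
Task & Input rule & Law on $(a,0),(a,1),(b,0),(b,1)$\\ \hline
$\tau_1$ & always $0$ & $(1,0,0,0)$\\
$\tau_2$ & always $0$ & $(0,0,1,0)$\\
$\tau_3$ & always $1$ & $(0,2,0,1)/3$\\
$\tau_4$ & $1$ if and only if $m_t=a$ & $(1,2,0,1)/4$\\
$\tau_5$ & $0$ if and only if $z_t=(a,1)$ & $(1,2,1,1)/5$\\ \hline
\end{tabular}
\end{center}
Lemma \ref{lem:gadget} and the policy of Section \ref{sec:fb}, with $\theta=1$, give $\fb_{1,1}\ge1/60$ for every $\Pi_n$. The last rule makes the encoder alternate its input while the receiver remains in state $a$. Appendix \ref{app:ex2} shows that this cannot be avoided, which proves part 2 of Theorem \ref{thm:need}.

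\begin{lemma}\label{lem:ex2}
Under lagged timing, $\fb_{0,1}<1/60$ for some $\Pi_n$.
\end{lemma}

\section{Conclusion and Future Work}

Under prompt timing, the capacity factor is the single number $\bar\rho_v$ as soon as the encoder has either feedback or about $\log_2|\X|$ bits of memory. A lag of one slot can make encoder memory valuable even with feedback. Under both timings, the order of the loss is determined by $\gamma$ and $J$.

Several questions remain. Under lagged timing we prove only that $\bar\rho_v$ is attainable without feedback. We do not know whether feedback can raise the capacity factor further for an encoder with large memory, although Item 3 shows that it changes the loss by at most a constant factor. The exact constant in Item 3, and the order of the loss without feedback for $k\le1$, are also open. Finally, our receivers change state very slowly, and we give no useful bound on delay.

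\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:search}}\label{app:search}

Call a queue \emph{long} if its initial length is at least half the largest initial length. We analyze the system in which long queues may become negative and only long queues may be selected. For fixed $T_1$ and large $\|Q(0)\|_1$, it agrees with the true system for $T_1$ slots. Until the first declaration the inputs are uniform, so the pairs $(A(t),D(t))$ are i.i.d.

\emph{One test.} Suppose the encoder wakes up with queue $i$ selected, at position $z_g$. While the test lasts and no arrivals occur, no queue grows, and queue $i$ stays within the span of track $g$. So the selected queue does not change.

From a site with survival probability $\kappa$, the test advances to the next site with probability $\kappa sp$, and remains at the same site with probability $\kappa sp'$. Otherwise it ends, because a service $0<D_i<b_i$ lands between sites. It therefore passes the site with probability $\kappa sp/(1-\kappa sp')$, which is $u_1$ or $u_2$. With $f=f_i(m,s)$, the wake-up leads to a declaration with probability
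\[
q_{i,g}=e^{-L|g|^2/2}u_1^{a_1}u_2^{a_2}=e^{L(B(f_1+f_2)+|f|^2/2)}\;e^{-L|f-g|^2/2}.
\]
The first factor on the right does not depend on $g$. Some $g\in\mathcal G$ is within $\delta/4$ of $f$, and it declares $m$. Every $g$ that declares another state is at distance at least $\delta/2$ from $f$.

Fix $L$ with $|\mathcal G|e^{-3L\delta^2/32}\le\eta/4$. Let $q_i^+$ and $q_i^-$ be the sums of $q_{i,g}$ over the tracks that declare correctly and incorrectly. Then $q_i^-\le\eta q_i^+/4$. Moreover $q_i^+\ge q_0$, for a constant $q_0>0$ independent of $i$, $m$ and $\lambda$.

\emph{One round.} A round consists of waiting for a wake-up and running the resulting test, if any. Let $\pi_i$ be the probability that queue $i$ is selected at the wake-up. As $z$ varies, the events that $i$ is selected at position $z$ are translates of one another along $e_i$. The waiting time is independent of the queues and tends to infinity as $\zeta\to0$. By part 1 of Lemma \ref{lem:smooth}, each of these events has probability $\pi_i/W+o(1)$. This is uniform in $\lambda$ and in the state at the start of the round.

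A round thus declares correctly with probability $W^{-1}\sum_i\pi_iq_i^++o(1)$, and incorrectly with probability $W^{-1}\sum_i\pi_iq_i^-+o(1)$. Fix $\zeta$ so small that the first probability is at least $q_0/(2W)$, and the second is at most $\eta/2$ times the first.

Summing over rounds, the first declaration is wrong with probability at most $\eta/2$. The number of rounds and the length of a round have uniformly bounded means. Markov's inequality gives $T_1$ such that a declaration occurs by then with probability at least $1-\eta/2$. \qed

\subsection{Proof of Lemma \ref{lem:ex1}}\label{app:ex1}

Suppose not. Then part 2 of Lemma \ref{lem:gadget} applies, with receivers $\psi_n$. We pass to subsequences freely.

\emph{Step 1: $H$ is a permutation matrix.} Let each of the $S^2$ rows of $H$ spread one unit of weight equally over its support. An edge $e$ receives weight at least one if some row is the unit vector at $e$. This is so for every loop, by the loop tasks.

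Suppose a non-loop edge $e$ has no such row. The 2-cycle and the $S-2$ triangles through $e$ pairwise share only $e$. Their tasks therefore supply distinct rows whose supports contain $e$, and these give $e$ weight at least $1/2+(S-2)/3>1$. The total weight would exceed $S^2$, which is impossible.

So $H$ is a permutation matrix, and we identify pairs with edges. Every pair is used by some task, so $\psi_n$ is connected on all $S$ states for large $n$.

\emph{Step 2: the states are the vertices.} Let $Z_n$ be the matrix with entries $P_x(m,m')-\mathbf 1\{m=m'\}$, with rows indexed by pairs $(m,x)$. By connectedness, $Z_nf=0$ only for constant $f$. Hence $\{\nu:\nu Z_n=0\}$ has dimension $S^2-S+1$. These subspaces converge to a subspace of the same dimension that contains every cycle. The cycles span the space of circulations, which also has this dimension. So the limit is the space of circulations.

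An extreme point of $\Oc(\psi_n)$ uses at most one input per state. Indeed, if it touches $s$ states, then its support is subject to at most $s-1$ independent balance equations and one normalization. Write $\nu_n^\tau$ as a mixture of at most $S^2$ extreme points and pass to the limit. A nonnegative circulation supported on a simple cycle is uniform on it. It follows that the edges of any simple cycle belong to distinct states.

Two non-loop edges with different tails and different heads lie on a common simple cycle. So the non-loop edges of one state pairwise share a tail or a head, and hence all share one tail or all share one head. There are $S(S-1)$ non-loop edges, so each state contains a full out-star or a full in-star. An out-star meets the in-star of every other vertex, and $S\ge4$, so all these stars are of the same kind. Reversing all edges preserves the tasks. We may therefore name the states so that state $u$ contains the edges $(u,u')$ with $u'\ne u$.

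\emph{Step 3: there is a single time scale.} Let $\theta_n$ be the largest probability, over pairs, of changing state. Then $Z_n/\theta_n\to Z\ne0$, and the rows of $Z$ sum to zero along every cycle. In particular, the rows of loops vanish.

For $u\ne u'$, row $(u,u')$ is nonnegative outside coordinate $u$, its entries sum to zero, and it is the negative of row $(u',u)$. So it equals $c_{uu'}(e_{u'}-e_u)$ with $c_{uu'}=c_{u'u}$. The triangles force all the $c_{uu'}$ to be equal, and by normalization they equal one. Thus, at the pair $(u,u')$, the receiver moves to $u'$ with probability $\theta_n(1+o(1))$, and to any other new state with probability $o(\theta_n)$.

\emph{Step 4: a path that needs $p$ inputs.} The edges out of one state have distinct inputs. We greedily build a simple path $m_0,\dots,m_p$ whose edges have distinct inputs $x_0,\dots,x_{p-1}$. This is possible because, at step $j\le p$, there are $S-j$ unvisited vertices and only $j-1<S-j$ used inputs. Consider the stationary regime of the set task of this path $B$.

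The limiting law of the pair is a circulation that gives $B$ mass at least $p/(p+1)$. A cycle containing $j$ edges of $B$ has at least $j+1$ edges. So this law is uniform on the cycle $m_0,\dots,m_p,m_0$.

Let $Q(t)$, $A(t)$ and $\Delta(t)$ now denote the length, arrivals and departures of the loaded queue. All other queues are empty. Call time $t$ \emph{regular} if $(M_r(t),X(t+1))$ is an edge of the cycle and $\Delta(t+1)=\mathbf 1\{M_r(t)\ne m_p\}$. Outside an event of vanishing probability, the pair is on the cycle and $\Delta(t+1)$ is at most this indicator. The means of $\Delta(t+1)$ and of the indicator both tend to $p/(p+1)$. Hence a time is regular with probability $1-o(1)$.

Define the \emph{level} $\ell(t)=Q(t)-A(t)$, so that $\ell(t+1)=\ell(t)+A(t)-\Delta(t+1)$. The arrival $A(t)$ is independent of $(\ell(t),M_e(t),M_r(t))$, and there is no feedback. So the law of $X(t+1)$ given this triple depends only on $(\ell(t),M_e(t))$. Each such law gives probability above $1/2$ to at most one input. Since $2^k<p$, for each level $\ell$ there is $j(\ell)<p$ such that $x_{j(\ell)}$ has probability at most $1/2$ at that level, whatever the encoder's memory.

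Call time $t$ \emph{exposed} if $M_r(t)=m_{j(\ell(t))}$. An exposed time is irregular with conditional probability at least $1/2$. Therefore
\begin{equation}\label{eq:exp}
\Pb(t\text{ is exposed})\to0 .
\end{equation}

\emph{Step 5: exposed times are not rare.} Suppose first that $\theta_n$ is bounded away from zero. Consider the event that, for $t=0,\dots,p-1$, time $t$ is regular, $M_r(t)=m_t$ and $A(t)=1$. Its probability is bounded away from zero. This follows by induction on $t$, since $A(t)$ is independent of the past, irregular times have vanishing probability, and Step 3 bounds the probability of each move. On this event the level is constant, so one of these times is exposed. This contradicts \eqref{eq:exp}.

Suppose instead that $\theta_n\to0$, and consider a window of $T/\theta_n$ slots. It contains $o(1/\theta_n)$ irregular times in expectation. Each slot changes the state with probability at most $\theta_n$. So, with probability $1-o(1)$, no change occurs at a pair off the cycle. By Step 3, $M_r(\lfloor s/\theta_n\rfloor)$ converges in law to the chain that moves around the cycle at rate one. Jointly, by the law of large numbers for the arrivals,
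\[
\theta_n\bigl(\ell(\lfloor s/\theta_n\rfloor)-\ell(0)\bigr)
\]
converges uniformly on $[0,T]$. The limit has slope $p/(p+1)$ in state $m_p$, and slope $-1/(p+1)$ in the other states.

For large enough $T$, the following event has positive probability in the limit: for every $j<p$, the path falls from above $2$ to below $-1$ during a single visit to $m_j$. To see this, devote one trip around the cycle to each $j$. In that trip, prescribe a long stay in $m_p$, short stays in the states before $m_j$, and a long stay in $m_j$. This describes a nonempty open set of holding times.

At regular times the level falls by at most one, and at other times by at most $L$. So, with probability bounded away from zero, at least $1/(2\theta_n)$ levels are each visited in all of the states $m_0,\dots,m_{p-1}$. Each such level yields an exposed time. The expected fraction of exposed times in the window is then bounded away from zero, which contradicts \eqref{eq:exp} by stationarity. \qed

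\subsection{Proof of Lemma \ref{lem:ex2}}\label{app:ex2}

Suppose not, and apply part 2 of Lemma \ref{lem:gadget}. Write $\nu^i$ for $\nu^{\tau_i}$, and keep the notation $m_t,y_t,z_t$ of Section \ref{sec:ex2}.

\emph{Step 1: the allocations.} The tasks span $\mathbb R^4$, so $H$ is invertible and the $\nu^i$ span $\mathbb R^4$. By $\tau_1$ and $\tau_2$, there are pairs $s_1$ and $s_2$ whose rows are $a_0$ and $b_0$. By $\tau_4$, there is a pair $u$ whose row contains $a_1$ and is supported in $\{a_1,b_0\}$. By $\tau_3$, there is a pair $u'$ whose row contains $b_1$ and is supported in $\{a_1,b_1\}$. These are all four pairs.

If the row of $u$ contained $b_0$, then $\tau_3$ and $\tau_5$ would both draw all their mass on $a_1$ and $b_1$ from $u'$. This is impossible, since their ratios differ. So the row of $u$ is $a_1$, and the row of $u'$ is $(ca_1+b_1)/(1+c)$ for some $c\ge0$. Solving $\nu^iH=\tau_i$ gives $\nu^1=s_1$, $\nu^2=s_2$ and
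\[
\nu^3=\frac{(2-c)u+(1+c)u'}3,\qquad\nu^4=\frac{3u+s_2}4,\qquad\nu^5=\frac{2s_1+(1-2c)u+2(1+c)u'}5 .
\]
In particular, $c\le1/2$.

\emph{Step 2: the transitions.} Given $(m_s,y_s)_{s\le t}$, the event $m_{t+1}\ne m_t$ has probability $\alpha_n(z_t)$, for a function $\alpha_n$ on pairs. Along a subsequence, $\alpha_n\to\alpha$. For each task, the sequence $(m_t,y_t)$ converges in finite-dimensional law to a stationary sequence with the same property for $\alpha$.

We claim that $\alpha\ne0$. First, $\alpha_n\ne0$ for large $n$, because both states of the closed class are used. Suppose that $\alpha_n\to0$. Then the laws of $(m_t,y_t)$ and $z_{t+1}=(m_{t+1},y_t)$ differ by $o(1)$. Equate the flows between the two states, divide by $\max\alpha_n$, and pass to the limit. This gives a nonzero linear equation satisfied by every $\nu^i$, which contradicts Step 1.

Now work with the limiting sequences. Tasks $\tau_1$ and $\tau_2$ give $\alpha(s_1)=\alpha(s_2)=0$. If a sequence uses a pair with $\alpha>0$, then it changes state with positive probability; otherwise $z_{t+1}=(m_t,y_t)$ almost surely, and a change would follow. By stationarity, it changes state in both directions.

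Applied to $\tau_3$, this shows that $u$ and $u'$ lie in different states and that $\alpha(u),\alpha(u')>0$. Name the states so that $u=(a,y)$ and $u'=(b,y')$. Applied to $\tau_4$, it shows that state $b$ is visited, so $s_2$ lies in $b$. It also shows that $b$ is left, so the input $y'$ is used. The input of $s_2$ is not $y'$, and hence $y=y'$. Name this input $1$. Then
\[
s_1=(a,0),\qquad s_2=(b,0),\qquad u=(a,1),\qquad u'=(b,1).
\]

Write $\alpha_a=\alpha(u)$ and $\alpha_b=\alpha(u')$. Under $\tau_4$, the input is $1$ in state $a$ and $0$ in state $b$, so $z_t$ is a Markov chain. It moves from $(a,0)$ to $(a,1)$, and from $(a,1)$ to $(b,1)$ with probability $\alpha_a$. From $(b,1)$ it moves to $(a,0)$ with probability $\alpha_b$, and otherwise to the absorbing state $(b,0)$. Since $a$ has positive stationary mass, $\alpha_b=1$. That mass is then at most $(1+1/\alpha_a)/(2+1/\alpha_a)$. It equals $3/4$, so $\alpha_a\le1/2$.

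Under $\tau_3$ the input is always $1$, and flow balance gives $(2-c)\alpha_a=1+c$. Therefore $c=0$ and $\alpha_a=1/2$.

\emph{Step 3: the inputs for $\tau_5$.} In the limit for $\tau_5$, we have $\Pb(y_t=1)=\Pb(m_t=a)=3/5$, and input $0$ is used only in state $a$. Flow balance gives $\Pb(z_t=(a,1))=2\,\Pb(z_t=(b,1))$. So $z_t=(a,1)$ has probability $2/5$, and each other value has probability $1/5$.

The event $z_{t+1}=(b,0)$ requires $z_t=(a,1)$, $y_t=0$ and a change of state. Hence
\[
\Pb(z_t=(a,1),\,y_t=0)=2/5=\Pb(y_t=0).
\]
Thus $y_t=0$ if and only if $z_t=(a,1)$, almost surely.

\emph{Step 4: a memoryless encoder cannot do this.} Return to the $n$th regime for $\tau_5$. The encoder observes $o_t=(Q(t-1),A(t-1),m_t)$, and sends $1$ with some probability $f_n(o_t)$. By Step 3,
\begin{equation}\label{eq:obs}
\Pb\bigl(z_t=(a,0),\ f_n(o_t)\le\tfrac12\bigr)\to0,\qquad\Pb\bigl(z_t=(a,1),\ f_n(o_t)\ge\tfrac12\bigr)\to0 .
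\end{equation}
Only the $60$ loaded queues can be nonempty, and we restrict all vectors to them. Let $d$ be a most likely schedule at the pair $(a,1)$. It has probability at least $2^{-60}$. Consider the event
\[
z_t=(a,0),\quad A(t-1)=d,\quad y_t=1,\quad D(t)=d,\quad A(t)=d,\quad m_{t+1}=a .
\]
The arrival $A(t-1)$ is independent of $z_t$, the arrival $A(t)$ is independent of the other variables listed, and each equals $d$ with probability bounded away from zero. On $\{z_t=(a,0)\}$, the conditions $y_t=1$ and $m_{t+1}=a$ fail with probability $o(1)$. So the event has probability bounded away from zero.

On this event, $Q(t-1)\ge A(t-1)=d$, and hence $Q(t)=Q(t-1)$. Therefore $o_{t+1}=o_t$, while $z_t=(a,0)$ and $z_{t+1}=(a,1)$. Whatever the value of $f_n(o_t)$, one of the two events in \eqref{eq:obs} occurs at time $t$ or $t+1$. This is a contradiction. \qed

\end{document}
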